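# Regularity equivalence for the complex Green operator from $L^2$ estimates alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrington, Peloso and Raich proved that, under the weak $Y(q)$ condition, the complex Green operator $G_q$ is exactly regular if and only if three Szegő projections are. We prove one implication on every compact CR manifold on which $G_q$ exists, with a gain in the Sobolev exponent in place of their loss of two. For embedded manifolds we prove the converse from unweighted microlocal $L^2$ estimates. This hypothesis is strictly weaker than weak $Y(q)$. It covers pseudoconvex manifolds in all degrees and dimensions, including the previously excluded dimension three. The main step shows that these $L^2$ estimates imply solvability without loss in every Sobolev space.

## 1. Introduction

Let $M$ be a smooth compact connected CR manifold without boundary, of CR dimension $m\ge1$. Fix a Hermitian metric on $T^{1,0}M$ and a smooth positive density. Let $T_j$ be $\bar\partial_b:L^2_{0,j}\to L^2_{0,j+1}$ with its maximal domain. Let $S_j$ and $S_j'$ be the orthogonal projections onto $\ker T_j$ and $\overline{\operatorname{Ran}T_{j-1}}$.

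The Kohn Laplacian $\Box_q$ has closed range exactly when $T_{q-1}$ and $T_q$ do. In that case the Green operator $G_q$ is its inverse on $(\ker\Box_q)^\perp$, extended by zero. The *associated projections* are
$$S_{q-1},\quad S_q,\quad S'_{q+1}\qquad(1\le q\le m-1).$$
For $q=0$ they are $S_0,S_1'$, and for $q=m$ they are $S_{m-1},S_m'$. We call $M$ *embedded* if it is an orientable CR submanifold of hypersurface type of some $\mathbb C^N$.

### Previous results

Boas and Straube [BS] proved the regularity equivalence between the $\bar\partial$-Neumann operator and the Bergman projections. Harrington, Peloso and Raich [HPR, Theorem 2.1] proved the following analogue. Let $M$ be embedded and satisfy weak $Y(q)$, with $1\le q\le m-1$, and let $s\ge0$.

* If $G_q$ is bounded on $W^{s+2}$, the associated projections are bounded on $W^s$.
* If the associated projections are bounded on $W^s$, so is $G_q$.

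Their proof rests on the weighted Sobolev theory of $\bar\partial_b$, developed in [N, HR1, HR2] and, for the general weak $Y(q)$ condition, in [CR].

Straube [St] later treated pseudoconvex boundaries in $\mathbb C^n$, $n\ge3$. He characterized the $W^s$ regularity of each single projection by a $W^s$ estimate for $\bar\partial_b\oplus\bar\partial_b^*$. He excludes $n=2$ because the weighted theory available there [KN] loses a derivative.

### New results

The first theorem needs no embedding, no condition on the Levi form, and no restriction on the CR codimension.

**Theorem A.** *Suppose $\Box_q$ has closed range. The set of real $s$ for which $G_q$ is bounded on $W^s$ is an open interval $(-s_*,s_*)$, with $0<s_*\le\infty$. The associated projections are bounded on $W^s$ for $|s|<s_*$. If $G_q$ preserves $C^\infty$, so do they.*

Thus boundedness of $G_q$ on $W^s$ implies boundedness of the projections on some $W^{s+\epsilon}$.

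Now let $M$ be embedded. The set $\Sigma$ of nonzero real covectors annihilating $T^{1,0}M$ has two components $\Sigma^\pm$. Choose a self-adjoint, degree-preserving pseudodifferential operator $P^+$ of order zero with scalar principal symbol, microlocally equal to $I$ near $\Sigma^+$ and to $0$ near $\Sigma^-$. Put $P^-=I-P^+$. This is Kohn's microlocalization [K]. Consider the estimates
$$\|P^\pm u\|\le C\big(\|\bar\partial_bu\|+\|\bar\partial_b^*u\|+\|u\|_{-1}\big),\qquad u\in C^\infty_{0,k}(M).\tag{$E_k^\pm$}$$

**Condition $(H_q)$.** The operator $\Box_q$ has closed range and, for one of the two labelings of $\Sigma^\pm$,

* $(E_k^+)$ holds for $k\ge\max(q,1)$;
* $(E_k^-)$ holds for $k\le\min(q,m-1)$.

For $1\le q\le m-1$, adding $(E_q^+)$ and $(E_q^-)$ shows that $\Box_q$ is Fredholm, so closed range is automatic. The condition involves no weights and no small constants. By Lemma 3 below it is independent of the metric, the density and the choice of $P^+$.

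**Theorem B.** *Let $M$ be embedded and satisfy $(H_q)$, with $0\le q\le m$. For each real $s$, the operator $G_q$ is bounded on $W^s$ if and only if the associated projections are. It preserves $C^\infty$ if and only if they do.*

For a differential operator $T$, write $\operatorname{Ran}_sT=\{Tu:u\in W^s,\ Tu\in W^s\}$. The next theorem replaces the weighted theory.

**Theorem C.** *Under the hypotheses of Theorem B, let $T$ be one of $T_{q-1},T_q,T_{q-1}^*,T_q^*$. For all real $a\le b$, the space $\operatorname{Ran}_aT$ is closed in $W^a$, and*
$$\operatorname{Ran}_aT\cap W^b=\operatorname{Ran}_bT .$$

To compare hypotheses, we recall weak $Y(q)$. Let $\Gamma$ be a component of $\Sigma$, and let $L_1,\dots,L_m$ be a local orthonormal frame of $T^{1,0}M$. Let $\Theta$ be a purely imaginary vector field whose symbol is positive on $\Gamma$. The Levi form $c$ of $\Gamma$ is given by
$$[L_a,\bar L_b]=c_{ab}\Theta\mod T^{1,0}M\oplus T^{0,1}M.$$
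Let $\mu_1\le\dots\le\mu_m$ be its eigenvalues. *Weak $Z(q)$* asks for a smooth Hermitian tensor $\Upsilon$ with
$$0\le\Upsilon\le I,\qquad \mu_1+\dots+\mu_q\ge\langle\Upsilon,c\rangle:=\sum\Upsilon_{ab}c_{ab},\qquad\operatorname{tr}\Upsilon\ne q.\tag{1}$$
The substitution
$$(c,\Upsilon,q)\mapsto(-c,\ I-\Upsilon,\ m-q)\tag{2}$$
leaves $\mu_1+\dots+\mu_q-\langle\Upsilon,c\rangle$ unchanged and preserves (1). *Weak $Y(q)$* means weak $Z(q)$ together with weak $Z(m-q)$. It therefore says that (1) holds on $M$ for both components of $\Sigma$.

**Theorem D.** *Let $M$ be embedded.*

1. *For $1\le q\le m-1$, weak $Y(q)$ implies $(H_q)$. It suffices that (1) hold for both components near each point, with a metric depending on the point, provided the sign of $q-\operatorname{tr}\Upsilon$ depends only on the component.*
2. *If $M$ is pseudoconvex, then $(H_q)$ holds for all $0\le q\le m$, for every $m\ge1$.*
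3. *For each $m\ge18$ there is a compact hypersurface in $\mathbb C^{m+1}$ that satisfies $(H_q)$ for $9\le q\le m-9$, but fails weak $Y(q)$ for every metric. Its Green operators in these degrees are not compact.*

In particular we obtain the three-dimensional case, which is excluded in both [HPR] and [St].

**Corollary E.** *Let $M$ bound a smooth bounded pseudoconvex domain in $\mathbb C^2$, with the Euclidean metric and surface measure. For each $s\ge0$ the following are equivalent:*

1. *The Szegő projection $S_0$ is bounded on $W^s$.*
2. *$G_0$ is bounded on $W^s$.*
3. *$G_1$ is bounded on $W^s$.*
4. *Every $u\in L^2$ with $u\perp\ker T_0$ and $\bar\partial_bu\in W^s$ lies in $W^s$, and $\|u\|_s\le C\|\bar\partial_bu\|_s$.*

Section 7 shows that the converse of Theorem A fails on abstract CR manifolds. We do not decide whether closed range alone suffices for embedded ones.

## 2. Proof of Theorem A

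Write $\Psi^r$ for the classical pseudodifferential operators of order $r$. Put $\Lambda=(1+\nabla^*\nabla)^{1/2}$, for a degree-preserving connection, and $\|u\|_s=\|\Lambda^su\|$.

A *complex* will be an operator $d$ of degree $+1$ on a graded Hermitian bundle over $M$, with $d^2=0$, which is a first-order differential operator plus an element of $\Psi^0$. Set $D=d+d^*$ and $\Box=D^2$.

By Friedrichs' lemma, smooth sections are dense in the graph norms of the maximal realizations of $d$, $d^*$ and $D$ on each $W^s$. In particular, $D$ is self-adjoint on $L^2$ and $\|Du\|^2=\|du\|^2+\|d^*u\|^2$. Bounded functions of $\Box$ preserve degree and commute with $d$ and $d^*$.

**Lemma 1.** *Let $s\ge0$. Put $\rho_\pm=(D\pm i\sqrt\lambda)^{-1}$ and $R=(\Box+\lambda)^{-1}$. For all large $\lambda$, the operators*
$$\rho_\pm,\quad R,\quad dR,\quad d^*R,\quad dd^*R,\quad d^*dR$$
*are bounded on $W^r$ for $0\le r\le s$. The norm of $R$ on $W^s$ is $O(1/\lambda)$.*

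*Proof.* We have $\Lambda^sD\Lambda^{-s}=D+B$ with $B\in\Psi^0$. If $\sqrt\lambda>\|B\|$, then $D+B\pm i\sqrt\lambda:\operatorname{Dom}D\to L^2$ is invertible. Its inverse has $L^2$ norm at most $(\sqrt\lambda-\|B\|)^{-1}$.

So for $f\in W^s$ the equation $(D\pm i\sqrt\lambda)u=f$ has a solution with $\Lambda^su\in\operatorname{Dom}D$, that is, with $u,du,d^*u\in W^s$. Uniqueness in $L^2$ gives $u=\rho_\pm f$. Hence $\rho_\pm$, $d\rho_\pm$ and $d^*\rho_\pm$ are bounded on $W^s$. Now use
$$R=\rho_+\rho_-,\qquad dd^*R=\tfrac12d(\rho_++\rho_-),\qquad d^*dR=\tfrac12d^*(\rho_++\rho_-),$$
and interpolate with $L^2$. ∎

The next lemma is a special case of Sneiberg's stability theorem [Sn].

**Lemma 2.** *Let $A$ be bounded on $W^r$ for $r$ in an open interval containing $s$, and invertible on $W^s$. Then $A^{-1}$ is bounded on $W^r$ for $r$ near $s$. The neighborhood and the bounds depend only on the interval and the given norms.*

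*Proof.* Let $e,e'$ be finite combinations of eigenvectors of $\Lambda$. The family $A(z)=\Lambda^zA\Lambda^{-z}$ is locally bounded on $L^2$ for $\operatorname{Re}z$ in the interval, and $(A(z)e,e')$ is holomorphic. Thus $A(z)$ is norm holomorphic. By Cauchy's estimates it is invertible on a disc about $s$ of controlled radius.

The function $(\Lambda^{-z}A(z)^{-1}\Lambda^ze,e')$ is holomorphic on this disc. It equals $(A^{-1}e,e')$ when $\operatorname{Re}z=s$, hence everywhere. Take $z=r$. ∎

*Proof of Theorem A.* Take $d=\bar\partial_b$ and $G=G_q$. Let $H=S_q-S_q'$ be the harmonic projection. From $\Box G=I-H$ we get
$$G=R(I-H)+\lambda RG=(R+\lambda R^2)(I-H)+\lambda^2RGR .$$
Consequently
$$\begin{aligned}
S_q'&=dd^*G=dd^*R\,(I+\lambda G),\\
I-S_q&=d^*dG=d^*dR\,(I+\lambda G),\\
I-S_{q-1}&=d^*Gd=d^*dR\,(I+\lambda R)+\lambda^2(d^*R)G(dR),\\
S'_{q+1}&=dGd^*=dd^*R\,(I+\lambda R)+\lambda^2(dR)G(d^*R).
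\end{aligned}\tag{3}$$
If $G$ is bounded on $W^s$ with $s\ge0$, Lemma 1 shows that these four projections are too. Negative $s$ follow by duality.

Suppose $G$ preserves $C^\infty$. By the closed graph theorem, for each $b\ge0$ there is $a\ge b$ such that $G:W^a\to W^b$ is bounded. Choose $\lambda$ for the exponent $a$. Then (3) shows that the projections map $W^a$ to $W^b$. So they preserve $C^\infty$.

By duality and interpolation, the exponents for which $G$ is bounded form a symmetric interval containing $0$. To show that it is open, let $s\ge0$ belong to it. Then $H$ is bounded on $W^s$. On a sufficiently small circle $|\zeta|=\eta$, the resolvent
$$(\Box_q-\zeta)^{-1}=-\zeta^{-1}H+G(I-\zeta G)^{-1}\tag{4}$$
is therefore uniformly bounded on $W^s$.

Choose $\lambda$ so that $R$ is bounded on $W^r$ for $|r|\le s+1$. The operator $A_\zeta=I-(\lambda+\zeta)R$ has the inverse $I+(\lambda+\zeta)(\Box_q-\zeta)^{-1}$ on $W^s$. By Lemma 2, the operators $(\Box_q-\zeta)^{-1}=RA_\zeta^{-1}$ are uniformly bounded on some $W^{s+\epsilon}$. By (4), their mean over the circle is $G$. ∎

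## 3. Microlocal estimates as exactness

In Sections 3–6, $M$ is embedded. Call a complex *admissible* if its principal symbol vanishes on $\Sigma$ and $D$ is elliptic off $\Sigma$. Examples are $\bar\partial_b$, the operator $\bar\partial_b^*$ with the grading reversed, and their conjugates by $\Lambda^s$.

We use two facts from the symbol calculus.

* **(S1)** If the principal symbol of $B\in\Psi^0$ vanishes near $\Sigma$, then $B=B'D+B''$ with $B',B''\in\Psi^{-1}$.
* **(S2)** If $A\in\Psi^r$ has scalar principal symbol $a$, then $[d,A]\in\Psi^r$. On $\Sigma$, its principal symbol is $-i\{\sigma(d),a\}$.

Fix a component $\Gamma$ of $\Sigma$, and let $P$ be the corresponding cutoff, chosen as in Section 1. Note that (S1) applies to $[D,P]$ and to $P(I-P)$.

A bounded sequence $(u_\nu)$ in $W^s$ is *concentrated* (on $\Gamma$) if $Bu_\nu\to0$ in $W^s$ for every $B\in\Psi^0$ whose principal symbol vanishes on $\Gamma$. Such a sequence is weakly null. It suffices to test symbols vanishing near $\Gamma$, because the essential norm of $B$ is the supremum norm of its principal symbol. Pseudodifferential operators preserve concentration, with the usual shift of exponent.

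Let $\mathcal C_s(d)$ be the space of sequences for which both $(u_\nu)$ and $(du_\nu)$ are concentrated in $W^s$. Give it the seminorm $\limsup(\|u_\nu\|_s+\|du_\nu\|_s)$ and divide by the null sequences. The result is a closed subspace of $\ell^\infty(X)/c_0(X)$, where $X$ is the domain of $d$ in $W^s$. So $\mathcal C_s(d)$ is a complex of Banach spaces.

Exactness in degree $k$ means the following, with all limits in $W^s$: for every concentrated $(u_\nu)$ of degree $k$ with $du_\nu\to0$, there is a concentrated $(v_\nu)$ with $dv_\nu-u_\nu\to0$. Applying $\Lambda^s$ gives an isomorphism
$$\mathcal C_s(d)\cong\mathcal C_0(\Lambda^sd\Lambda^{-s}).\tag{5}$$

**Lemma 3.** *For an admissible complex, the following are equivalent.*

1. *$\|Pu\|\le C(\|Du\|+\|u\|_{-1})$ for smooth $u$ of degree $k$.*
2. *$\mathcal C_0(d)$ is exact in degree $k$.*
3. *No concentrated sequence of unit vectors in $L^2$, of degree $k$, satisfies $Du_\nu\to0$.*

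*They imply that $I-P(\Box+1)^{-1}$ is Fredholm on $L^2$ in degree $k$.*

*Proof.* We first show that $\phi(D)$ preserves concentration in $L^2$ for every $\phi\in C_0(\mathbb R)$. Let $(u_\nu)$ be concentrated and put $w_\nu=(D\pm i)^{-1}u_\nu$. Both $w_\nu$ and $Dw_\nu$ are weakly null. By (S1), $Bw_\nu\to0$ whenever the symbol of $B$ vanishes near $\Sigma$. Thus $(Pw_\nu)$ is concentrated. Also
$$(D\pm i)(I-P)w_\nu=(I-P)u_\nu-[D,P]w_\nu\to0 ,$$
so $(I-P)w_\nu\to0$. Hence $(w_\nu)$ is concentrated. The Stone–Weierstrass theorem gives the claim.

(1)⇒(2). Choose $\epsilon>0$ with $C\epsilon<1$. For $x\ge0$ put $\psi(x)=1/\max(x,\epsilon^2)$ and $\chi(x)=1-x\psi(x)$. Let $(u_\nu)$ be concentrated of degree $k$, with $du_\nu\to0$.

The sequence $w_\nu=\chi(\Box)u_\nu$ is concentrated and satisfies $\|Dw_\nu\|\le\epsilon\|w_\nu\|$. The estimate extends to $\operatorname{Dom}D$, so it gives $w_\nu\to0$. The sequence $v_\nu=d^*\psi(\Box)u_\nu$ is a component of $D\psi(D^2)u_\nu$, so it is concentrated. Finally,
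$$dv_\nu-u_\nu=-w_\nu-d^*\psi(\Box)du_\nu\to0 .$$

(2)⇒(3). Such a sequence could be written $u_\nu=dv_\nu+o(1)$ with $v_\nu$ bounded. Then $1=(v_\nu,d^*u_\nu)+o(1)\to0$.

(3)⇒(1). If the estimate fails, choose $u_\nu$ with $\|Pu_\nu\|=1$, $Du_\nu\to0$ and $\|u_\nu\|_{-1}\to0$. By (S1), the sequence $(Pu_\nu)$ is concentrated and $DPu_\nu\to0$, a contradiction.

For the last assertion put $R=(\Box+1)^{-1}$. By (S1), $[P,\rho_\pm]=\rho_\pm[D,P]\rho_\pm$ is compact. So $I-PR$ is self-adjoint modulo compact operators. If it is not Fredholm, there is a weakly null sequence of unit vectors with $u_\nu=PRu_\nu+o(1)$.

By (S1) this sequence is concentrated, and hence so is $w_\nu=Ru_\nu$. It follows that $u_\nu-w_\nu\to0$. Then $\|w_\nu\|\to1$ and $\|Dw_\nu\|^2=(u_\nu-w_\nu,w_\nu)\to0$, contradicting the third condition. ∎

## 4. Independence of the Sobolev exponent

The Koszul complex of the coordinate functions will reduce exactness to a question near a single point. There we can change the Sobolev exponent by an operator that essentially commutes with the differential.

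The reduction uses a form of the projection property of joint spectra, due to Taylor [T] and Słodkowski [Sl]. Let $f$ be a bounded chain map of a Banach complex $(C,d)$. Its cone has the spaces $C^k\oplus C^{k+1}$ and the differential $(x,y)\mapsto(dx+fy,-dy)$.

**Lemma 4.** *The complex $C$ is exact in all degrees $\ge k_0$ if and only if the same is true of the cone of $f-\zeta$ for every $\zeta\in\mathbb C$.*

*Proof.* One direction follows from the exact sequence $H^k(C)\to H^k(\mathrm{cone})\to H^{k+1}(C)$.

Conversely, let $k\ge k_0$ and $Z=\ker d\cap C^k$. Exactness of the cone implies that $(x,y)\mapsto dx+(f-\zeta)y$ maps $C^{k-1}\oplus Z$ onto $Z$. Therefore
$$\|\ell\|\le C_\zeta\big(\|\ell\circ d\|+\|\ell\circ(f-\zeta)\|\big),\qquad\ell\in Z^*.$$
Let $E$ be the Banach space of bounded sequences $(\ell_\nu)$ in $Z^*$ with $\|\ell_\nu\circ d\|\to0$, modulo null sequences. The transpose $f^t$ acts on $E$, and every $f^t-\zeta$ is bounded below there.

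A bounded operator on a nonzero complex Banach space has an approximate eigenvalue. Hence $E=0$. So the transpose of $d:C^{k-1}\to Z$ is bounded below, and $d$ maps onto $Z$. ∎

Let $(d,f)$ be either $(\bar\partial_b,z)$ or $(\bar\partial_b^*,\bar z)$, where $z=(z_1,\dots,z_N)$ are the coordinates. In the second case, $(0,k)$-forms have degree $-k$. In both cases $[d,f_i]=0$, and $f:M\to\mathbb C^N$ is injective.

Tensor with $\bigwedge\mathbb C^N$, placing $\bigwedge^l$ in degree $-l$. Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication, with signs chosen so that they anticommute with $d$. For $p\in\mathbb C^N$ define the admissible complex
$$d_p=d+\sum_i(f_i-p_i)\iota_i .$$

**Proposition 5.** *Fix $k_0$. The following conditions are equivalent, and they are independent of $s\in\mathbb R$.*

1. *$\mathcal C_s(d)$ is exact in all degrees $\ge k_0$.*
2. *For every $p\in\mathbb C^N$, $\mathcal C_s(d_p)$ is exact in all degrees $\ge k_0$.*

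*If $p\notin f(M)$, then $\mathcal C_s(d_p)$ is exact in every degree.*

*Proof.* Since $d_p-d$ has order zero, $\mathcal C_s(d_p)$ is obtained from $\mathcal C_s(d)$ by taking successively the cones of $f_1-p_1,\dots,f_N-p_N$. The equivalence follows from $N$ applications of Lemma 4. It remains to study $\mathcal C_s(d_p)$ for fixed $p$.

*Step 1: localization.* On the set $\{f\ne p\}$ put
$$\kappa=\sum_i\frac{\overline{f_i-p_i}}{|f-p|^2}\,\varepsilon_i .$$
Then $d_p\kappa+\kappa d_p=I+n$, where $n=d\kappa+\kappa d$. The operator $n$ is a bundle map that raises the exterior degree, so it is nilpotent. It commutes with $d_p$. Hence $\kappa'=\kappa(I+n)^{-1}$ satisfies $d_p\kappa'+\kappa'd_p=I$. This proves the last assertion of the proposition.

Now let $p=f(x)$. Take a cutoff $\chi$ equal to $1$ near $x$ and supported in a small chart. Put
$$h=(1-\chi)\kappa',\qquad g=I-d_ph-hd_p=\chi+[d,\chi]\kappa'.$$
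These are smooth bundle maps. The map $g$ commutes with $d_p$ and is supported in $\operatorname{supp}\chi$.

*Step 2: a local change of order.* Near $x$, a complex linear projection identifies $M$ with a hypersurface $w=t+i\varphi(z',t)$ in $\mathbb C^{m+1}$. As in [BT], consider
$$X=(1+i\varphi_t)^{-1}\partial_t,\qquad\bar L_a=\partial_{\bar z'_a}-i\varphi_{\bar z'_a}X .$$
The fields $\bar L_a$ span $T^{0,1}M$. Each of $X$ and $\bar L_a$ sends the functions $z',\bar z',w$ to constants, and the differentials of these functions span $\mathbb CT^*M$. Therefore $[X,\bar L_a]=0$.

Let $\tau$ be dual to $t$; it does not vanish on $\Sigma$. For real $r$, the symbol
$$a_r=|\tau|^r(1+i\varphi_t)^{-r}$$
is locally a holomorphic function of $\sigma(X)$. It therefore Poisson commutes with every $\sigma(\bar L_a)$. When $d=\bar\partial_b^*$, use $\bar a_r$ instead.

Choose $A_r\in\Psi^r$ with scalar principal symbol equal to this symbol near $\Sigma|_{\operatorname{supp}\chi}$. By (S2), the principal symbol of $[d_p,A_r]g\in\Psi^r$ vanishes on $\Sigma$. So does the principal symbol of $A_{-r}gA_rg-g^2\in\Psi^0$.

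*Step 3: transfer.* Suppose $\mathcal C_{s-r}(d_p)$ is exact in degree $k$. Let $(u_\nu)$ be concentrated in $W^s$, of degree $k$, with $d_pu_\nu\to0$. Then $(A_rgu_\nu)$ is concentrated in $W^{s-r}$, and $d_pA_rgu_\nu\to0$ there. So
$$A_rgu_\nu=d_pv_\nu+o(1)$$
with $(v_\nu)$ concentrated in $W^{s-r}$. In $W^s$ we then have
$$d_p(A_{-r}gv_\nu)=A_{-r}gA_rgu_\nu+o(1)=g^2u_\nu+o(1).$$
Also
$$u_\nu-g^2u_\nu=(d_ph+hd_p)(I+g)u_\nu=d_ph(I+g)u_\nu+o(1).$$
Adding these equations shows that $\mathcal C_s(d_p)$ is exact in degree $k$. ∎

## 5. Proofs of Theorems B and C

Assume $(H_q)$, and fix $j\in\{q-1,q\}$ with $0\le j\le m-1$. Then $(E_k^+)$ holds for $k\ge j+1$, and $(E_k^-)$ holds for $k\le j$.

**Lemma 6.** *Let $T=T_j$ or $T_j^*$, and let $s\in\mathbb R$. There are $\eta>0$, an operator $K$ bounded on $W^r$ for $|r-s|\le\eta$, and a bounded operator $J:W^{s-\eta}\to W^{s+\eta}$, such that*
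$$TKTu=Tu-Ju$$
*whenever $u,Tu\in W^r$ and $|r-s|\le\eta$.*

*Proof.* By Friedrichs' lemma it suffices to prove the identity for smooth $u$. The statement for $T_j^*$ follows by taking adjoints in the statement for $T_j$ at $-s$. So we consider $T_j$.

Put $d=\Lambda^s\bar\partial_b\Lambda^{-s}$. By Lemma 3, Proposition 5 and (5), the complex $d$ satisfies the estimate of Lemma 3 on $\Sigma^+$ in degree $j+1$. Apply the same reasoning to $\bar\partial_b^*$ at the exponent $-s$. Since $\Lambda^{-s}\bar\partial_b^*\Lambda^s=d^*$, the complex $d$ also satisfies the estimate on $\Sigma^-$ in degree $j$.

It now suffices to prove the lemma at exponent $0$ for the degree $j$ part of $d$, which we again call $T$. After multiplying $d$ by a small constant, we may take $\lambda=1$ in Lemma 1 for the exponent $1$.

Let $\mathcal A$ be the algebra of operators bounded on $W^r$ for all $r$ near $0$. Let $\mathcal J$ be the ideal of operators mapping $W^{-\eta}$ boundedly to $W^\eta$ for some $\eta>0$. Write $\equiv$ for equality modulo $\mathcal J$. By Lemma 1 and duality, $\mathcal A$ contains $\rho_\pm$, $R=(\Box+1)^{-1}$, $F=TR$ and $F^*$.

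By (S1), both $[P^\pm,\rho]=\rho[D,P^\pm]\rho$ and $P^+P^-\rho$ lie in $\mathcal J$ for $\rho=\rho_\pm$. The operators $F$ and $F^*$ are blocks of $\frac12(\rho_++\rho_-)$. Thus, modulo $\mathcal J$, the operators $P^\pm$ commute with $R,F,F^*$, and $(P^\pm)^2R\equiv P^\pm R$.

By Lemma 3, the operator $a_+=I-P^+R$ is Fredholm in degree $j+1$, and $a_-=I-P^-R$ is Fredholm in degree $j$. For $a=a_\pm$, the operators $a^*a+\Lambda^{-2}$ and $aa^*+\Lambda^{-2}$ are invertible on $L^2$. Their inverses belong to $\mathcal A$ by Lemma 2. So $a_\pm$ has a two-sided inverse $b_\pm\in\mathcal A$ modulo $\mathcal J$.

Modulo $\mathcal J$, the operator $b_+$ commutes with $R,P^+,FF^*$, and $b_-$ commutes with $R,P^-,F^*F$. Since $FF^*F=(I-R)RF$ and $RF=FR$, we get
$$FF^*b_+P^+F\equiv b_+P^+(I-R)RF\equiv b_+a_+P^+RF\equiv P^+RF,$$
$$FP^-b_-F^*F\equiv FR(I-R)P^-b_-\equiv FRP^-a_-b_-\equiv P^-RF.$$
Hence $Y=F^*b_+P^++P^-b_-F^*$ satisfies $FYF\equiv FR$. Set
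$$K=F^*(I+R)+RYR,\qquad J=FR-FYF.$$
Then $K\in\mathcal A$ and $J\in\mathcal J$. On smooth forms,
$$TKT=T(I-R)(I+R)+FYF=T-J.\qquad∎$$

*Proof of Theorem C.* Let $a<b$ lie in one interval $[s-\eta,s+\eta]$ from Lemma 6. Suppose that $V=\operatorname{Ran}_aT$ is closed in $W^a$. We claim that
$$V\cap W^b=\operatorname{Ran}_bT.\tag{6}$$

Let $Q:V\to W^a$ be a bounded right inverse of $T$, and put $C=JQ$. Then $TK=I-C$ on $V$. So $C$ maps $V$ boundedly into $V\cap W^b$, and it is compact on $V$. Thus $(I-C)V$ is closed and has finite codimension. Since $T(C^\infty)$ is dense in $V$,
$$V=(I-C)V+T(C^\infty).$$
Write $f\in V\cap W^b$ as $f=(I-C)g+T\phi$, with $g\in V$ and $\phi$ smooth. Then $g=f+Cg-T\phi\in W^b$. Hence $f=T(Kg+\phi)$ with $Kg+\phi\in W^b$. This proves (6), and shows that $\operatorname{Ran}_bT$ is closed.

By subdividing a compact interval, the same conclusion holds for any $a<b$ such that $\operatorname{Ran}_aT$ is closed. Starting at $a=0$, we find that $T_j$ and $T_j^*$ have closed range at every nonnegative exponent. The closed range theorem then gives closed range at every negative exponent. So (6) holds for all $a<b$. ∎

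*Proof of Theorem B.* One direction is Theorem A. For the other, suppose that the associated projections are bounded on $W^s$. By duality we may assume $s\ge0$.

If $1\le q\le m-1$, we must first control $S_q'$. Let $\mathcal H=\ker\Box_q$, which is finite dimensional, and let $E=\ker T_{q-1}^*\cap W^s$. By Theorem C, the annihilator of $E$ in $W^{-s}$ is $\operatorname{Ran}_{-s}T_{q-1}$. A harmonic form orthogonal to $E$ therefore lies in
$$\operatorname{Ran}_{-s}T_{q-1}\cap L^2=\operatorname{Ran}_0T_{q-1},$$
so it vanishes. It follows that $\mathcal H=HE=S_qE\subset W^s$. Hence $H$ and $S_q'=S_q-H$ are bounded on $W^s$.

For every $q$, we now know that $S_j$ and $S'_{j+1}$ are bounded on $W^s$ for each $j$ under consideration. Let $T=T_j$ or $T_j^*$. Let $T^\dagger$ be its minimal solution operator in $L^2$, extended by zero on $(\operatorname{Ran}T)^\perp$.

Given $f\in W^s$, its projection $f'$ onto $\operatorname{Ran}T$ lies in $W^s$. By Theorem C, $f'=Tv$ with $v\in W^s$. The form $T^\dagger f$ is the projection of $v$ onto $(\ker T)^\perp$, so it lies in $W^s$. By the closed graph theorem, $T^\dagger$ is bounded on $W^s$. As in [BS], we conclude using
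$$G_q=(T_{q-1}^*)^\dagger T_{q-1}^\dagger+T_q^\dagger(T_q^*)^\dagger .$$

Suppose instead that the associated projections preserve $C^\infty$. For each $b$ they then map some $W^a$ into $W^b$. Defining $E$ with the exponent $a$ gives $\mathcal H\subset W^b$ when $1\le q\le m-1$, so $S'_q$ preserves $C^\infty$ too. For smooth $f$, the form $v$ above can be chosen in any prescribed $W^a$. Hence $T^\dagger f\in W^b$ for every $b$, and $G_q$ preserves $C^\infty$. ∎

*Proof of Corollary E.* Theorem D(2), proved below, gives $(H_0)$ and $(H_1)$. Take a defining function $r$ with $|\nabla r|=1$ on $M$. The field
$$\bar L=r_{\bar z_2}\partial_{\bar z_1}-r_{\bar z_1}\partial_{\bar z_2}$$
has constant length on $M$. It is divergence free and annihilates $r$, so its adjoint for surface measure is $-L$.

Using this frame to identify $(0,1)$-forms with functions, we get $\ker T_0^*=\overline{\ker T_0}$, where the bar is complex conjugation. So $S_0$ and $S_1'$ have the same regularity. Theorem B now gives the equivalence of the first three statements.

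The first statement implies the fourth by Theorem C. The fourth implies the first by Lemma 1 and the identity $I-S_0=d^*dR+\lambda T_0^\dagger dR$, with $d=\bar\partial_b$. ∎

## 6. Proof of Theorem D

### A local criterion

Fix a component $\Gamma$ and a set of degrees $\mathcal I$ of the form $\{k\ge k_0\}$ or $\{k\le k_0\}$. Write $D=\bar\partial_b+\bar\partial_b^*$.

Call $x\in M$ *good* if there are a neighborhood $U$ of $x$ and a Hermitian metric with the following property. For every $A>0$ there is a smooth positive density for which
$$\liminf\|Du_\nu\|^2\ge A$$
whenever $(u_\nu)$ is a concentrated sequence of smooth unit forms, supported in $U$, of degree in $\mathcal I$. Norms and adjoints here refer to that metric and density.

**Lemma 7.** *If every point is good, the estimate of Lemma 3 holds for $\bar\partial_b$ on $\Gamma$ in all degrees in $\mathcal I$.*

*Proof.* Take $(d,f)=(\bar\partial_b,z)$ if $\mathcal I=\{k\ge k_0\}$, and $(d,f)=(\bar\partial_b^*,\bar z)$ otherwise. By Proposition 5 and Lemma 3, it suffices to prove exactness of $\mathcal C_0(d_p)$ in the corresponding degrees for each $p=f(x)$.

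A change of metric or density at most conjugates $d_p$ by a smooth bundle automorphism. So we may choose them according to $x$. Put $\iota=\sum(f_i-p_i)\iota_i$. Rescaling $\bigwedge^l$ by $\beta^l$ shows that we may also replace $d_p$ by $d+\beta\iota$, for any $\beta\ge1$.

We have $(\iota+\iota^*)^2=|f-p|^2$. The anticommutator of $D$ with $\iota+\iota^*$ is a bundle map that does not depend on the density. If exactness fails, Lemma 3 therefore gives a concentrated sequence of smooth unit sections with
$$\|Du_\nu\|^2+\beta^2\big\||f-p|u_\nu\big\|^2\le C\beta+o(1),$$
where $C$ is independent of $\beta$ and the density.

Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $x$. We can fix $\beta$, independently of the density, so large that this inequality forces
$$\|\chi u_\nu\|\ge\tfrac12,\qquad\|D\chi u_\nu\|^2\le C'\beta$$
for large $\nu$. The section $\chi u_\nu$ has at most $2^N$ components, each a form of degree in $\mathcal I$. Along a subsequence, one of them has squared norm at least $2^{-N-2}$. This is a contradiction if the density was chosen for $A>2^{N+2}C'\beta$. ∎

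### The basic identity

We use the integration by parts of [HR2, CR]. Multiplication by $e^{-\phi/2}$ identifies $L^2(e^{-\phi})$ with $L^2$. It preserves concentration and turns $\bar L_a$ into $Z_a=\bar L_a+\frac12\bar L_a\phi$.

Let $e_a$ be exterior multiplication by the $(0,1)$-form dual to $\bar L_a$, and let $Z_a$ act on coefficients. Then $\bar\partial_b$ becomes $d'=\sum e_aZ_a$, up to a bundle map independent of $\phi$. For $v$ supported in the chart, put
$$\mathcal Q(v)=\|d'v\|^2+\|d'^*v\|^2,\qquad C_{ab}=[Z_b,Z_a^*].$$
The relation $e_a^*e_b+e_be_a^*=\delta_{ab}$ gives
$$\mathcal Q(v)=\sum\|Z_av\|^2+\sum(e_be_a^*C_{ab}v,v).$$
Let $0\le\Upsilon\le I$. Integrating $\sum(\Upsilon_{ab}Z_bv,Z_av)$ by parts twice, we obtain
$$\mathcal Q(v)=\mathcal N(v)+\sum\big((e_be_a^*-\Upsilon_{ab})C_{ab}v,v\big)-\sum\big((L_a\Upsilon_{ab})Z_bv+(\bar L_b\Upsilon_{ab})Z_a^*v,\ v\big),\tag{7}$$
where
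$$\mathcal N(v)=\sum\big((\delta_{ab}-\Upsilon_{ab})Z_bv,Z_av\big)+\sum(\Upsilon_{ab}Z_a^*v,Z_b^*v)\ge0 .$$
Put $\mathcal M=\sum c_{ab}(e_be_a^*-\Upsilon_{ab})$. Its least eigenvalue on $(0,k)$-forms is $\mu_1+\dots+\mu_k-\langle\Upsilon,c\rangle$.

**Lemma 8.** *Suppose that near $x$, for some metric, one smooth $\Upsilon$ satisfies (1) with $q$ replaced by each $k\in\mathcal I$. Suppose also that the sign of $k-\operatorname{tr}\Upsilon$ is independent of $k\in\mathcal I$. Then $x$ is good.*

*Proof.* Choose affine holomorphic functions $h_a$ with $h_a(x)=0$ and $L_ah_b(x)=\delta_{ab}$. Put $\phi=t\sum|h_a|^2$, where $t$ has the sign of $k-\operatorname{tr}\Upsilon$. All constants below are independent of $t$. Up to a function independent of $t$,
$$C_{ab}=[L_a,\bar L_b]+\tfrac12(L_a\bar L_b+\bar L_bL_a)\phi .$$
Thus $C_{ab}$ equals
$$c_{ab}\Theta+t\big(\delta_{ab}+O(\operatorname{dist}(\cdot,x))\big)$$
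plus a combination of the $Z_l$, the $Z_l^*$ and $I$, with smooth coefficients independent of $t$.

For a fixed smooth matrix function $g$,
$$|(gZ_av,v)|+|(gZ_a^*v,v)|\le C\|v\|\big(\mathcal N(v)^{1/2}+\|v\|\big).$$
To see this, write $Z_a=\sum_b(\delta_{ab}-\Upsilon_{ab})Z_b+\sum_b\Upsilon_{ab}Z_b$. Integrate the second sum by parts, and use $(I-\Upsilon)^2\le I-\Upsilon$ and $\Upsilon^2\le\Upsilon$. The bound for $Z_a^*$ follows by taking adjoints.

On a small neighborhood $U'$ of $x$, identity (7) now gives
$$\mathcal Q(v)\ge\operatorname{Re}(\mathcal M\Theta v,v)+(c_0|t|-C)\|v\|^2,\qquad c_0>0.$$
Take a neighborhood $U\Subset U'$ of $x$. Choose $\Pi\in\Psi^0$ with scalar principal symbol and kernel supported in $U'\times U'$. We require that $\Pi$ be microlocally $I$ near $\Gamma|_{\bar U}$, and that its principal symbol be supported where $\sigma(\Theta)>0$.

The operator $\Pi^*\mathcal M\Theta\Pi\in\Psi^1$ has nonnegative principal symbol. The sharp Gårding inequality for systems [LN] says that the real part of such an operator is bounded below on $L^2$. Hence $\operatorname{Re}(\mathcal M\Theta\Pi v,\Pi v)\ge-C\|v\|^2$.

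Fix $t$, and let $D_\phi$ be the weighted operator $D$, transported to $L^2$. For a concentrated unit sequence supported in $U$, we have $\Pi v_\nu-v_\nu\to0$ and $[D_\phi,\Pi]v_\nu\to0$. Apply the preceding bounds to $\Pi v_\nu$, using $\mathcal Q(v)\le2\|D_\phi v\|^2+C\|v\|^2$. This gives
$$2\|\Pi\|^2\liminf\|D_\phi v_\nu\|^2\ge c_0|t|-C .$$
Since $|t|$ is arbitrary, $x$ is good. ∎

### Parts 1 and 2

Assume (1), with $1\le q\le m-1$. For $\mu\in[\mu_q,\mu_{q+1}]$, the bounds $0\le\Upsilon\le I$ give
$$\langle\Upsilon,c\rangle-\mu\operatorname{tr}\Upsilon\ge\sum_{i\le q}(\mu_i-\mu).$$
Combining this with (1) yields
$$\mu\,(q-\operatorname{tr}\Upsilon)\ge0\qquad\text{for }\mu_q\le\mu\le\mu_{q+1}.\tag{8}$$
If $\operatorname{tr}\Upsilon<q$, then $\mu_q\ge0$, so (1) persists in all degrees $k\ge q$. If $\operatorname{tr}\Upsilon>q$, then $\mu_{q+1}\le0$, so (1) persists in all degrees $k\le q$.

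The two components have opposite signs of $q-\operatorname{tr}\Upsilon$. Indeed, at a maximum point of $|z|^2$ on $M$, every $(1,0)$ field $L$ satisfies
$$0\ge L\bar L|z|^2=\sum|Lz_i|^2+\alpha([L,\bar L]),\qquad\alpha=\sum z_i\,d\bar z_i .$$
At that point $\alpha$ annihilates $T^{1,0}M\oplus T^{0,1}M$. So the Levi form is positive definite there for one component and negative definite for the other. By (8) the signs are opposite. Lemmas 7 and 8 now prove part 1.

For part 2, let $\Sigma^+$ be the component with $c\ge0$. Use $\Upsilon=0$ and $\mathcal I=\{k\ge1\}$ on $\Sigma^+$. Use $\Upsilon=I$ and $\mathcal I=\{k\le m-1\}$ on $\Sigma^-$. Lemmas 7 and 8 give all the required estimates.

If $m\ge2$, these estimates make $\Box_1,\dots,\Box_{m-1}$ Fredholm, so every $T_j$ has closed range. If $m=1$, we use the known theorem that $\bar\partial_b$ has closed range in $L^2$ on a compact pseudoconvex embedded CR manifold. It is due to Boas and Shaw [BSh] and Kohn [K] for boundaries, and to Baracco [B] in general.

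### Part 3

For $z\in\mathbb C^m$ put
$$\psi(z)=\tfrac12|z|^4+|z|^6-\tfrac{m+2}4\Big|\sum z_a^2\Big|^2,\qquad M_0=\{|w|^2+\psi(z)=1\}.$$
Each nontrivial orbit of the dilations $(z,w)\mapsto(rz,r^2w)$ meets $M_0$ exactly once, transversally. So $M_0$ is a smooth sphere. Let $\Sigma^+$ be the component whose Levi form is given by the complex Hessian of $|w|^2+\psi$.

Near the circle $\{z=0\}$, write $w=e^{i\vartheta-\varphi(z)}$ with $\varphi=-\frac12\log(1-\psi)$. Take $L_a=\partial_{z_a}+i\varphi_{z_a}\partial_\vartheta$ and $\Theta=-i\partial_\vartheta$. Then
$$c_{ab}=2\varphi_{z_a\bar z_b}=|z|^2\delta_{ab}+\bar z_az_b-(m+2)z_a\bar z_b+O(|z|^4).\tag{9}$$

*Weak $Y(q)$ fails.* Suppose (1) holds for $\Sigma^+$ near a point $x$ of the circle, for some metric and some $1\le q\le m-1$. Nearby points off the circle have $\mu_2>0$. By (8) and continuity, $\operatorname{tr}\Upsilon(x)<q$.

Divide the Levi form inequality in (1) by $|z|^2$ and approach $x$ radially. With the metric and $\Upsilon$ frozen at $x$, the inequality then holds for every form
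$$\delta_{ab}+\bar\zeta_a\zeta_b-(m+2)\zeta_a\bar\zeta_b,\qquad|\zeta|=1 .$$
The sum of the $q$ smallest eigenvalues is concave. So the inequality also holds for the average over $\zeta$, which is $-\delta_{ab}/m$. This form is negative definite, contradicting (8).

*Condition $(H_q)$ holds.* We show that every point is good for $\Sigma^+$ and $\mathcal I=\{k\ge9\}$. After the substitution (2), the same argument applies to $\Sigma^-$ and $\{k\le m-9\}$. Lemma 7 then gives $(H_q)$ for $9\le q\le m-9$.

At a point with $z\ne0$, the Hessian of $|w|^2+\psi$ is positive definite on the hyperplane $\sum z_a\,dz_a=0$. Hence $\mu_2>0$. Apply Lemma 8 with a constant rank one projection $\Upsilon$ satisfying $\langle\Upsilon,c\rangle=\mu_1$ at that point.

Near the circle, declare the frame $L_a$ orthonormal, use Lebesgue measure in $(z,\vartheta)$, and take $\phi=0$. Then $d'=\bar\partial_b$, $Z_a^*=-L_a$ and $C_{ab}=c_{ab}\Theta$. Put
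$$\Upsilon_{ab}=\epsilon\delta_{ab}+(1-2\epsilon)\frac{\bar z_az_b}{|z|^2},\qquad\epsilon=\frac3{m-1}.$$
This tensor is discontinuous at $z=0$. It is bounded and lies in $W^{1,1}_{\rm loc}$, so (7) remains valid for smooth $v$. We have $\epsilon I\le\Upsilon\le(1-\epsilon)I$.

By (9), up to $O(|z|^4)$,
$$\mu_1+\dots+\mu_k\ge(k-m-2)|z|^2,\qquad\langle\Upsilon,c\rangle\le\big(\epsilon m+2-(m+2)(1-\epsilon)\big)|z|^2 .$$
The difference of the coefficients is $k-2-6(m+1)/(m-1)$, which is positive for $k\ge9$ and $m\ge18$. Hence $\mathcal M\ge c_1|z|^2$ near the circle, with $c_1>0$.

Next,
$$\sum_aL_a\Upsilon_{ab}=\frac{1-2\epsilon}{|z|^2}\Big(\bar z_b-z_b\frac{\sum_a\bar z_a^2}{|z|^2}\Big).$$
The vector in parentheses is an orthogonal projection of $\bar z$. So the vector on the left has length at most $1/|z|$. Put
$$\gamma=\Big(\sum\|L_av\|^2\Big)^{1/2}+\Big(\sum\|\bar L_av\|^2\Big)^{1/2}.$$
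Integrating $\sum L_a(z_a/|z|^2)=(m-1)/|z|^2$ against $|v|^2$ gives the Hardy inequality
$$(m-1)\big\|v/|z|\big\|\le\gamma.$$
Therefore the last sum in (7) has modulus at most $\gamma^2/(m-1)$, while $\mathcal N(v)\ge\epsilon\gamma^2/2$.

On the Fourier mode $e^{il\vartheta}$ with $l\ge0$, we conclude that
$$\|Dv\|^2\ge\tfrac{m-1}2\big\|v/|z|\big\|^2+c_1l\,\big\||z|v\big\|^2\ge c_2\sqrt l\,\|v\|^2 .$$
The operator $D$ preserves Fourier modes. Since $\Theta$ is elliptic and positive on $\Sigma^+$, the part of a concentrated sequence with $l\le l_0$ tends to zero for each fixed $l_0$. Thus $\|Dv_\nu\|\to\infty$ for concentrated unit sequences supported near the circle. So the points of the circle are good.

*Noncompactness.* Near a point farthest from the origin, $M_0$ is strictly convex. That point is off the circle, where the Levi form vanishes. Modify $M_0$ near it, keeping it convex there, so that it contains an open piece of a real hyperplane. The new points are good by Lemma 8, as in part 2. So the resulting hypersurface still satisfies $(H_q)$ and fails weak $Y(q)$.

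The flat piece carries a nonconstant real affine CR function $t$. For a nonzero smooth form $u$ supported there, the sequence $e^{i\nu t}u$ is weakly null, and both $\|e^{i\nu t}u\|$ and $\|D(e^{i\nu t}u)\|$ are constant. Since $\ker\Box_q$ is finite dimensional, $G_q$ is not compact. ∎

## 7. Closed range alone does not give the converse

**Proposition 9.** *For every $s\ge2$ there is a compact orientable Levi-flat CR manifold of hypersurface type, with $m=3$, on which $\Box_2$ is invertible and $S_1,S_2,S_3'$ are bounded on $W^s$, but $G_2$ does not map $C^\infty$ into $W^2$.*

*Proof.* Give $M_1=(\mathbb R/2\pi\mathbb Z)^3$ Lebesgue measure and the CR structure with unit frame
$$\bar L=\partial_x+\sin t\,\partial_t+i\partial_y .$$
Let $\bar\omega$ be the dual form. Let $Z$ be the product of an elliptic curve, with coordinate $\zeta$, and $\mathbb P^1$, with their standard metrics. Let $M$ be the quotient of $M_1\times Z$ by the free involution $(y,\zeta)\mapsto(y+\pi,-\zeta)$.

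Let $\Pi$ be the harmonic projection in the $Z$ variables. It commutes with $\bar\partial_b$ and $\bar\partial_b^*$, and it is bounded on every $W^r$.

Rescale the metric of $Z$ so that all positive eigenvalues $\lambda$ of $\Box_Z$ are large enough for Lemma 1 to apply on $M_1$ with exponent $s$. On the corresponding eigenspaces, the Green operator is $(\Box_{M_1}+\lambda)^{-1}$. These operators are uniformly bounded on $L^2(M_1)$ and on $W^s(M_1)$. Hence $G_2$ is bounded on $W^s\cap\ker\Pi$. By (3), so are the three projections.

The harmonic $(0,\bullet)$-forms on $Z$ are spanned by $1$ and $d\bar\zeta$. So on $\operatorname{Ran}\Pi$ there are no forms of degree three, and
$$T_1(a\,\bar\omega+b\,d\bar\zeta)=(\bar Lb)\,\bar\omega\wedge d\bar\zeta .$$
Here $b$, like every coefficient in degree two, has only odd Fourier modes $e^{ily}$. On such a mode,
$$|\operatorname{Re}(\bar Lb,b)|\ge(|l|-\tfrac12)\|b\|^2 ,$$
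and the same holds for the adjoint. So $\bar L$ is invertible on the odd modes, and $\Box_2$ is invertible. On $\operatorname{Ran}\Pi$ we have
$$S_1(a\,\bar\omega+b\,d\bar\zeta)=a\,\bar\omega,\qquad S_2=I,\qquad S_3'=0.$$
Thus all three projections are bounded on $W^s(M)$.

Suppose $G_2$ mapped $C^\infty$ into $W^2$. By Lemma 1, so would $\bar\partial_b^*G_2=\bar\partial_b^*R(I+\lambda G_2)$. The unique odd-mode solution of $\bar Lb=e^{iy}\sin t$ would then lie in $W^2$. By translation invariance it has the form $b=e^{iy}v(t)$, so $v\in C^1$ and
$$v'\sin t-v=\sin t .$$
This forces $v(0)=0$. Dividing by $\sin t$ and letting $t\to0$ gives $0=1$, a contradiction. ∎
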